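\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spacelike-convex submanifolds shrink to round points]{A short proof that mean curvature flow shrinks spacelike-convex submanifolds to round points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Zhou proved that mean curvature flow contracts a closed spacelike-convex $n$-dimensional submanifold of $\R^{n+1,k}$ to a round point. We give a short self-contained proof, which is the same for all $n\ge1$ and $k\ge0$. One computation at a touching point shows both that noncollapsing is preserved and that blow-up limits are round. The limiting point and the limiting spacelike subspace are then read off from a finite dimensional space of solutions of the heat equation, without a stability analysis of the flow.
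\end{abstract}

\maketitle

\section{Introduction}

Huisken's theorem \cite{Hu} says that mean curvature flow (MCF) shrinks a closed strictly convex hypersurface of Euclidean space to a point, and makes it round in the process. The corresponding result for plane curves is due to Gage and Hamilton \cite{GH}.

In higher codimension one needs a substitute for convexity. Andrews and Baker \cite{AB} used a quadratic pinching condition. Andrews and Zhou \cite{AZ} observed that convexity itself makes sense for spacelike $n$-dimensional submanifolds of the pseudo-Euclidean space $\R^{n+1,k}$, and extended the theorems of Huisken and Gage--Hamilton to that setting. For curves, Hu and Ma \cite{HM} have since found another proof, with a sharp rate, by studying a weighted flow of planar projections.

Here we give a simpler proof of the full theorem of \cite{AZ}. Throughout, $\Sigma$ is a closed connected $n$-manifold. A spacelike immersion $F:\Sigma\to\R^{n+1,k}$ is \emph{spacelike-convex} if its second fundamental form $h(v,v)$ is spacelike for every tangent vector $v\ne0$. When $n=1$ we also require turning number one, as in \cite{AZ}. The normal spaces have signature $(1,k)$, and are partially ordered by the cone of non-timelike vectors containing the mean curvature $H$. Noncollapsing compares $H(x)$, in this order, with the normal vectors
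\[
\Upsilon(x,y)=\frac{2\,(F(y)-F(x))^{\perp}}{|F(y)-F(x)|^2}\in N_x\Sigma .
\]

\begin{theorem}[Andrews--Zhou]\label{thm:nc}
Let $F:\Sigma\times[0,T)\to\R^{n+1,k}$ be a spacelike solution of MCF with $F_0$ spacelike-convex. Then every $F_t$ is a spacelike-convex embedding. If $\delta_-H\le\Upsilon\le\delta_+H$ at some time, for constants $\delta_\pm$, then the same holds at all later times.
\end{theorem}

Noncollapsing for mean-convex hypersurfaces is due to Sheng and Wang \cite{SW}, and its proof by a two-point maximum principle to Andrews \cite{An}. We follow \cite{ALM,AL} in viewing it as a comparison with solutions of the linearised flow. This makes the computation short, and lets us identify its equality case. The main theorem is the following.

\begin{theorem}[Andrews--Zhou]\label{thm:main}
Let $n\ge1$ and $k\ge0$, and let $F:\Sigma\times[0,T)\to\R^{n+1,k}$ be a maximal spacelike solution of MCF with $F_0$ spacelike-convex. Then every $F_t$ is a spacelike-convex embedding, $T<\infty$, and $F_t$ converges uniformly to a point $p$ as $t\to T$. The rescaled flow
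\[
\tilde F(\cdot,\tau)=\frac{F(\cdot,t)-p}{\sqrt{2n(T-t)}},\qquad \tau=\frac1{2n}\log\frac{T}{T-t}\in[0,\infty),
\]
converges in $C^\infty(\Sigma)$, exponentially in $\tau$, to an embedding onto the unit sphere of a spacelike subspace $P\cong\R^{n+1,0}$.
\end{theorem}

The proof in \cite{AZ} has separate maximum principles for convexity, pinching, acausality and noncollapsing. It identifies blow-up limits with Bony's degenerate maximum principle, by different arguments for $n=1$ and $n\ge2$. It then constructs a flow normalised by dilations, translations and Lorentz transformations, and linearises it about the sphere. We replace the first two stages by Lemma~\ref{lem:touch} and the positivity of solutions of the heat equation. For the last stage we use the fact that the $n+k+3$ functions
\[
1,\qquad F^1,\dots,F^{n+1+k},\qquad |F|^2+2nt
\]
solve the heat equation, while $S^n$ has only $n+2$ eigenvalues below $2n+2$. Hence $k+1$ combinations of these functions decay faster than $T-t$, and these combinations are the equations of the limiting sphere.

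Several ingredients come from \cite{AZ}: the quantity $\Upsilon$, the height function argument of Lemma~\ref{lem:height}, the reflection and singular value decomposition in Lemma~\ref{lem:touch}, the control of tilt through the Hessian of a bounded height function, and the positivity of sectional curvature. We prove each of them in the form we need. The plan of showing that a blow-up limit has constant speed, using the strong maximum principle for the noncollapsing ratio, is that of Andrews and Langford \cite{AL}. Colding and Minicozzi \cite{CM} counted solutions of the heat equation to bound the codimension of ancient flows. Section~\ref{sec:full} combines this idea with a frequency argument (compare \cite{Po}) and a limiting procedure used to construct harmonic functions in \cite{Di,Xu}. Beyond standard parabolic theory, elementary differential topology and two standard curvature identities, no earlier result is assumed. In particular we do not use the Euclidean case $k=0$.

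\section{Preliminaries}

\subsection{Pseudo-Euclidean space}
We write $|u|^2=\ip uu$, and call $u$ spacelike if $|u|^2>0$ and timelike if $|u|^2<0$. A \emph{splitting} is a decomposition $\R^{n+1,k}=P\oplus P^\perp$ with $P$ positive definite of dimension $n+1$. If $\nu_1,\dots,\nu_k$ is an orthonormal basis of $P^\perp$, the splitting defines the Euclidean norm
\[
\|u\|^2=|u|^2+2\sum_\alpha\ip u{\nu_\alpha}^2 .
\]

The non-timelike vectors of $\R^{1,k}$ form two opposite closed convex cones. Either cone $\K$ has the following elementary properties.
\begin{itemize}
\item[(C1)] $\ip uw\ge|u||w|$ for $u,w\in\K$. A vector $u$ is interior to $\K$ if and only if $\ip uN>0$ for all $N\in\K\setminus\{0\}$.
\item[(C2)] If $N\in\K\setminus\{0\}$ and $\ip uN=0$, then $|u|^2\le0$. If also $u\in\K$, then $u=cN$ with $c\ge0$.
\end{itemize}

\subsection{Evolution equations}
Let $F$ be a spacelike solution of $\partial_tF=H=\Delta F$. We regard tangent and normal vectors as ambient vectors, and write $X=X^\top+X^\perp$. The induced connections $\nabla$ and $\nabla_t$ are the projections of the ambient derivatives $D$ and $\partial_t$; both are metric. Repeated indices are summed over an orthonormal tangent frame $e_i$. The linearised flow operator on normal fields is
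\[
JV=\nabla_tV-\Delta V-\ip V{h_{pq}}h_{pq}.
\]
We have $\partial_tg=-2\ip Hh$, and
\begin{equation}\label{eq:h}
Jh_{ij}=\ip{h_{iq}}{h_{qp}}h_{pj}+\ip{h_{jq}}{h_{qp}}h_{pi}-2\ip{h_{ip}}{h_{jq}}h_{pq},\qquad JH=0 .
\end{equation}
These are the usual evolution equations \cite{AB}. Their derivation from the Gauss, Codazzi and Ricci equations does not depend on the signature of the normal bundle. For a function $u$,
\begin{equation}\label{eq:prod}
J(uV)=uJV+(\partial_tu-\Delta u)V-2\nabla_{\nabla u}V .
\end{equation}
For a function $X$ with values in $\R^{n+1,k}$, the Gauss and Weingarten formulae give
\begin{gather*}
\nabla_iX^\perp=(D_iX)^\perp-h(e_i,X^\top),\qquad \nabla_iX^\top=(D_iX)^\top+\ip X{h_{ij}}e_j,\\
\nabla_tX^\perp=(\partial_tX)^\perp-\nabla_{X^\top}H .
\end{gather*}
Differentiating the first identity again and using the Codazzi equation, we obtain
\begin{equation}\label{eq:X}
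J(X^\perp)=(\partial_tX-\Delta X)^\perp+2h\big(e_i,(D_iX)^\top\big).
\end{equation}

Since $g$ is Riemannian, short time existence and uniqueness hold as in Euclidean space. We also use the following standard fact (see \cite[\S14, \S17]{Ha}).
\begin{itemize}
\item[(M)] Suppose that $\sup_\Sigma|\nabla^m\partial_tg|$ is integrable over a time interval for every $m\ge0$. Then, for each $m$, the $C^m$ norms defined by the metrics $g(t)$ are equivalent, with constants depending only on these integrals.
\end{itemize}

\section{Spacelike-convex submanifolds}

Let $F$ be spacelike-convex. By connectedness, the vectors $h(v,v)$ with $0\ne v\in T_x\Sigma$ lie in the interior of one of the two cones in $N_x\Sigma$. We call it the \emph{inward cone} $\C_x$, and write $u\le w$ if $w-u\in\C_x$. By (C1), $0\le u\le w$ implies $|u|\le|w|$. For unit $v$ we have $0\le h(v,v)\le H$. When $n=1$, the turning number is that of the orthogonal projection to a spacelike plane; it does not change under deformation through spacelike immersions.

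For $x,y\in\Sigma$ put
\[
\omega=F(y)-F(x),\qquad\rho=\tfrac12|\omega|^2 .
\]
Tangential and normal parts are always taken at $x$.

\begin{lemma}\label{lem:height}
Every non-timelike $\xi\ne0$ belongs to $\C_x$ for exactly one $x$. If $y\ne x$, then $\omega^\perp$ is interior to $\C_x$ and $\rho>0$. In particular $F$ is an embedding.
\end{lemma}

\begin{proof}
At a critical point $x$ of $\ip F\xi$ we have $\xi\in\pm\C_x$, so the Hessian $\ip h\xi$ is definite. The local minima are the points with $\xi\in\C_x$. If $n\ge2$, this Morse function has no critical point of index one. Since $\Sigma$ is connected, it has exactly one local minimum. If $n=1$, nondegeneracy shows that the number of critical points is constant on the connected set of non-timelike $\xi\neq0$. The projection to a spacelike plane is locally strictly convex with turning number one, so this number is two.

Thus each $\xi\in\C_x\setminus\{0\}$ has $\ip\omega\xi>0$ for all $y\ne x$. By (C1), $\omega^\perp$ is interior to $\C_x$, and $2\rho=|\omega^\top|^2+|\omega^\perp|^2>0$.
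\end{proof}

Given a splitting, $N_x\Sigma\cap P$ is a line: it is nonzero by counting dimensions, and it is positive definite. Its inward unit vector defines the \emph{Gauss map} $\G:\Sigma\to S^n\subset P$. This is a bijection by Lemma~\ref{lem:height}, and is a diffeomorphism because
\begin{equation}\label{eq:gauss}
-\ip{D_v\G}v=\ip{h(v,v)}\G\ge|h(v,v)|>0\qquad(v\ne0).
\end{equation}

\section{Noncollapsing}

\subsection{Formulation}
Let $\Upsilon(x,y)=\omega^\perp/\rho$. For a unit vector $v\in T_x\Sigma$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\Upsilon(x,\exp_x sv)=h(v,v)+\tfrac s3\nabla_vh(v,v)+O(s^2).
\end{equation}
Let $\widehat\Sigma$ be the compact manifold with boundary obtained from $\Sigma\times\Sigma$ by replacing the diagonal with the bundle of tangent directions. Setting $\Upsilon(x,v)=h(v,v)$ for unit $v$ extends $\Upsilon$ continuously to $\widehat\Sigma$, and the extension depends continuously on the spacelike-convex immersion $F\in C^\infty$. Inequalities involving $\Upsilon$ are understood on all of $\widehat\Sigma$, with the other terms evaluated at $x$.

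\begin{definition}
$F$ is \emph{$\delta$-noncollapsed}, for $\delta>0$, if $\delta H\le\Upsilon\le\delta^{-1}H$.
\end{definition}

By Lemma~\ref{lem:height} and compactness, every spacelike-convex $F$ is $\delta$-noncollapsed for some $\delta>0$.

\subsection{Geometric implications}
Let $d=\max_{x,y}|\omega|$, which is invariant under ambient isometries. We write $\diam$ for the diameter of $F(\Sigma)$ in the Euclidean norm of a splitting. The splitting with $P=T_x\Sigma\oplus\R H(x)$ is called \emph{adapted at $x$}.

\begin{lemma}\label{lem:geom}
Let $F$ be spacelike-convex and $\delta$-noncollapsed.
\begin{itemize}
\item[(i)] $2\delta\le d\,|H|\le2/\delta$ everywhere. For each $x$ there is a point $x'$ such that $F(x')-F(x)$ lies in $\C_x$ and $|F(x')-F(x)|\ge\delta^2d$.
\item[(ii)] In an adapted splitting, $\diam\le3\delta^{-2}d$.
\item[(iii)] In any splitting with $\diam\le\Lambda d$, all unit tangent vectors $v$ satisfy $\|v\|\le C$ and $\|h(v,v)\|\le C/d$, where $C=C(\delta,\Lambda,k)$.
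\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$ and $y\neq x$. Write $\omega^\perp=aH/|H|+\eta$ with $\eta\perp H$ and $|\eta|^2=-\beta^2$, $\beta\ge0$. The inequality $\Upsilon\ge\delta H$ says that
\[
a-\beta\ge\delta|H|\rho\ge\tfrac12\delta|H|(a^2-\beta^2).
\]
Since $a>\beta$, we get $a+\beta\le2/(\delta|H|)$, and then $2\rho\le4/(\delta|H|)^2$. In the splitting adapted at $x$ it follows that
\begin{equation}\label{eq:chord}
\|\omega\|^2=2\rho+2\beta^2\le6/(\delta|H|)^2 .
\end{equation}

The map $y\mapsto\omega^\top$ from $\Sigma$ to $T_x\Sigma$ has degree zero mod $2$ and a nondegenerate zero at $x$. It therefore has another zero $y=x'$. There $\Upsilon=2\omega/|\omega|^2$, so $2/|\omega|\le|H|/\delta$. Hence $2\delta/|H|\le|\omega(x,x')|\le d$. Together with the bound on $\rho$, this gives $2\delta/|H(x)|\le|\omega(x,x')|\le d$ and $|\omega(x,y)|\le 2/(\delta|H(x)|)$ for all $x,y$.

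To compare $d$ with $|H(x)|$ from above, take any $y,z$, and put $\omega_1=\omega(x,y)$, $\omega_2=\omega(x,z)$. Their normal parts lie in $\C_x$, so
\[
\ip{\omega_1}{\omega_2}\ge\ip{\omega_1^\top}{\omega_2^\top},\qquad
|\omega_1-\omega_2|^2\le|\omega_1^\top-\omega_2^\top|^2+|\omega_1^\perp-\omega_2^\perp|^2 .
\]
It is convenient to estimate the right side by completing the square. With $\varrho=1/(\delta|H|)$ and $z_0=F(x)+\varrho H/|H|$, the inequality $a-\beta\ge\rho/\varrho$ reads
\[
|\omega^\top|^2+(a-\varrho)^2\le(\varrho-\beta)^2\le\varrho^2 ,
\]
where we used $\beta\le\varrho$. Thus the projection of $F(\Sigma)$ to $F(x)+T_x\Sigma\oplus\R H$ lies in the ball of radius $\varrho$ about $z_0$. This projection does not decrease squared lengths, so $d\le2\varrho$. This proves (i), and (ii) follows from \eqref{eq:chord} and $|H|\ge2\delta/d$.

For (iii), scale so that $d=1$. By (i),
\[
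0<\ip{h(v,v)}\G\le\ip H\G\le\delta^{-1}\ip{\Upsilon(x,x')}\G\le2\Lambda\delta^{-5}=:M .
\]
Let $f=\ip F{\nu_\alpha}$ and $m=\max|\nabla f|$. The normal vector $\nu_\alpha^\perp$ is orthogonal to $\G$, and $|\nu_\alpha^\perp|^2=-1-|\nabla f|^2$. Hence $(1+m)\G\pm\nu_\alpha^\perp$ is inward, and
\[
|\nabla^2f(v,v)|=|\ip{h(v,v)}{\nu_\alpha}|\le(1+m)M .
\]
Follow a geodesic for length $1/M$ from a point where $|\nabla f|=m$, in the direction of $\nabla f$. The oscillation of $f$ is at most $\Lambda$, so $\Lambda\ge m/M-(1+m)/(2M)$, that is, $m\le2M\Lambda+1$. This bounds $\ip v{\nu_\alpha}$ and $\ip{h(v,v)}{\nu_\alpha}$. Since $|v|=1$ and $|h(v,v)|\le|H|\le2/\delta$, (iii) follows.
\end{proof}

\subsection{Preservation of noncollapsing}
In the next two results $F$ is a spacelike-convex solution of MCF, $U(x,t)$ is a smooth normal field, and $\K$ is either $\C$ or $-\C$.

\begin{lemma}[Touching lemma]\label{lem:touch}
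Suppose that $\Upsilon-U\in\K$ on $\widehat\Sigma\times(t_0-\varepsilon,t_0]$. Suppose also that $\ip{\Upsilon-U}N=0$ at time $t_0$, for some point of $\widehat\Sigma$ over $x$ and some $N\in\K_x\setminus\{0\}$. Then $\ip{JU}N\ge0$ at $(x,t_0)$. If $JU=0$ there, then $\Upsilon=U$ at the touching point and $\nabla U(x,t_0)=0$.
\end{lemma}

\begin{proof}
Extend $N$ by parallel transport along geodesics from $x$, and then by $\nabla_tN=0$. The extension stays in $\K$, and $\nabla N=0$, $\Delta N=0$ at $(x,t_0)$. Put
\[
B=h-Ug,\qquad b=\ip BN,\qquad\kappa=\sum_{p,q}\ip{h_{pq}}N^2>0 .
\]
The hypothesis on $\partial\widehat\Sigma$ says that the bilinear form $b$ is nonnegative.

\medskip\noindent\textbf{Case 1: Interior.} Suppose the touching point is $(x,y)$ with $y\ne x$. Let $V=\omega^\perp-\rho U$ and $Z=\ip VN$. Then $Z\ge0$ nearby for $t\le t_0$, and $Z=0$ at the touching point, where $V=cN$ with $c\ge0$ by (C2).

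Let $J$ act in the variable $x$. By \eqref{eq:X}, $(J-\Delta_y)\omega^\perp=-2H$. Also $(\partial_t-\Delta_x-\Delta_y)\rho=-2n$ and $\nabla_x\rho=-\omega^\top$. So \eqref{eq:prod} gives
\begin{equation}\label{eq:V}
(J-\Delta_y)V=-2\tr B-\rho\,JU-2\nabla_{\omega^\top}U .
\end{equation}
For $e\in T_x\Sigma$ and $e'\in T_y\Sigma$ we have
\[
\partial_eZ=-b(e,\omega^\top)-\rho\ip{\nabla_eU}N,\qquad \partial_{e'}Z=\ip{e'}N-\ip\omega{e'}\ip UN .
\]
Let $Re'=e'-\ip\omega{e'}\omega/\rho$ be the reflection in the hyperplane orthogonal to $\omega$. At the touching point both derivatives vanish and $\ip UN=\ip\omega N/\rho$. Hence
\begin{equation}\label{eq:first}
\rho\ip{\nabla_eU}N=-b(e,\omega^\top),\qquad\ip{Re'}N=0 .
\end{equation}
Differentiating the formula for $\partial_eZ$ in $y$ and using \eqref{eq:first}, we find
\[
\partial_{e'}\partial_eZ=-b\big(e,(Re')^\top\big).
\]
By \eqref{eq:first} and (C2), $|(Re')^\perp|^2\le0$. Since $R$ is an isometry, $|(Re')^\top|\ge|e'|$. The singular value decomposition thus provides orthonormal bases $e_i$ and $e_i'$ with $(Re_i')^\top=\lambda_ie_i$ and $\lambda_i\ge1$. The Hessian of $Z$ is nonnegative on each vector $(e_i,e_i')$, and $\partial_tZ\le0$. Therefore
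\[
(\partial_t-\Delta_x-\Delta_y)Z\le-2\sum_i\lambda_i\,b(e_i,e_i)\le-2\tr b .
\]
By \eqref{eq:V} and \eqref{eq:first}, the left side equals
\[
-2\tr b-\rho\ip{JU}N+\frac2\rho\,b(\omega^\top,\omega^\top)+c\kappa .
\]
We conclude that
\[
\rho\ip{JU}N\ge\frac2\rho\,b(\omega^\top,\omega^\top)+c\kappa\ge0 .
\]

If $JU=0$, then $c=0$. So $\Upsilon=U$, and the argument applies to every $N\in\K_x\setminus\{0\}$. For each such $N$ we get $b(\omega^\top,\omega^\top)=0$, hence $b(\cdot,\omega^\top)=0$ because $b\ge0$. Now \eqref{eq:first} gives $\nabla U=0$.

\medskip\noindent\textbf{Case 2: Boundary.} Suppose the touching point is $(x,v)$, with $v$ a unit vector. Then $b(v,v)=0$, and $B(v,v)=cN$ with $c\ge0$. Choose an orthonormal eigenbasis of $b$ with $e_1=v$, and extend it in the same way as $N$. For $p\ne1$ we have $\ip{h_{1p}}N=0$ at $(x,t_0)$, so $|h_{1p}|^2\le0$. By \eqref{eq:h},
\[
\ip{Jh_{11}}N=-2\sum_{p>1}|h_{1p}|^2\,b_{pp}\ge0 .
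\]
The function $Z=b_{11}$ has $\partial_tZ\le0$, $\nabla Z=0$ and $\nabla^2Z\ge0$ at $(x,t_0)$. Since $(\partial_t-\Delta)Z=\ip{Jh_{11}-JU}N+c\kappa$, we get
\[
\ip{JU}N\ge\Delta Z+c\kappa\ge0 .
\]

If $JU=0$, then again $c=0$, so $\Upsilon=U$ and every $N\in\K_x\setminus\{0\}$ is admissible. Moreover $\nabla^2Z=0$. From $\nabla Z=0$ and the Codazzi equation,
\[
\ip{\nabla_pU}N=\ip{\nabla_ph_{11}}N=\ip{\nabla_1h_{1p}}N .
\]
For $p\ne1$ the right side is the derivative of $b_{1p}$ along $\exp_xsv$. It vanishes, because $b_{1p}^2\le b_{11}b_{pp}=O(|s|^3)$. For $p=1$ it vanishes by \eqref{eq:taylor}, because $\ip{\Upsilon-U}N\ge0$ for both signs of $s$ (an observation of Brendle \cite{Br}). Hence $\nabla U=0$.
\end{proof}

\begin{corollary}[Comparison principle]\label{cor:comp}
If $-JU\in\K$ for $t_0\le t\le t_1$, and $\Upsilon-U\in\K$ at time $t_0$, then $\Upsilon-U\in\K$ for $t_0\le t\le t_1$.
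\end{corollary}

\begin{proof}
Choose the sign so that $H'=\pm H\in\K$, and let $U_\varepsilon=U-\varepsilon e^tH'$ with $\varepsilon>0$. Then $\Upsilon-U_\varepsilon$ is interior to $\K$ at time $t_0$, and $\ip{JU_\varepsilon}N<0$ for all $N\in\K\setminus\{0\}$. By (C1) and Lemma~\ref{lem:touch}, $\Upsilon-U_\varepsilon$ cannot reach $\partial\K$ for a first time. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Spacelike-convexity is an open condition. Let $[0,T_1)$ be the largest interval on which it holds. On this interval the inequalities $\delta_-H\le\Upsilon\le\delta_+H$ are preserved, by Corollary~\ref{cor:comp} with $U=\delta_\pm H$. In particular $F_t$ is $\delta$-noncollapsed for a fixed $\delta$, and $|h(v,v)|\ge\delta|H|\ge2\delta^2/d$ for unit $v$. If $T_1<T$, then $d$ is bounded on $[0,T_1)$, so $F_{T_1}$ is spacelike-convex, a contradiction. Lemma~\ref{lem:height} gives embeddedness.
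\end{proof}

\section{Long time existence}

From now on $F$ is as in Theorem~\ref{thm:main}, and $\delta$ is a noncollapsing constant valid for all $t$. The components of $F$ solve the heat equation, so the convex hull of $F_t(\Sigma)$ decreases with $t$.

At a pair $(x,y)$ with $|\omega|=d$, the vector $\omega$ is normal at $x$, hence inward, and $\ip\Upsilon\omega=2$. So $2\delta\le\ip{H(x)}\omega\le2/\delta$, and likewise with $x$ and $y$ exchanged. Since $\partial_t|\omega|^2=2\ip{H(y)-H(x)}\omega$, the locally Lipschitz function $d^2$ satisfies
\begin{equation}\label{eq:d}
-8/\delta\le(d^2)'\le-8\delta\qquad\text{almost everywhere.}
\end{equation}
In particular $T<\infty$.

\begin{lemma}\label{lem:reg}
Fix a splitting adapted at some point at time $t_0$, and let $\theta>0$. If $d(t)\ge\theta d(t_0)$ and $t-t_0\ge\theta d(t_0)^2$, then at time $t$
\[
\|\nabla^mF\|\le C(m,n,k,\delta,\theta)\,d(t_0)^{1-m}\qquad\text{for all }m\ge1 .
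\]
Here $\nabla^mF$ denotes the covariant derivatives of the components of $F$.
\end{lemma}

\begin{proof}
Scale so that $d(t_0)=1$. By Lemma~\ref{lem:geom}(ii) and the monotonicity of the convex hull, $\diam\le3\delta^{-2}$ on $[t_0,t]$, while $d\ge\theta$ there. So Lemma~\ref{lem:geom}(iii) bounds $\|\nabla F\|$, $\|\nabla^2F\|$ and $\|\partial_tF\|$ on $[t_0,t]$. The tangent planes are therefore uniformly spacelike and Lipschitz in space. By interpolation between the last two bounds, they are $\frac12$-H\"older in time. In a backward parabolic neighbourhood of $(x,t)$ of uniform size, the flow is thus the graph of a function $u$ from $T_x\Sigma$ to $N_x\Sigma$, with $Du$ small and uniformly H\"older. This function satisfies
\[
\partial_tu=g^{ij}D_iD_ju,\qquad g_{ij}=\delta_{ij}+\ip{D_iu}{D_ju}.
\]
Each component of $u$ solves a uniformly parabolic linear equation with H\"older coefficients. Repeated use of the interior Schauder estimates \cite[Chapter IV]{Li} bounds all derivatives.
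\end{proof}

\begin{proposition}\label{prop:lte}
$8\delta(T-t)\le d(t)^2\le8\delta^{-1}(T-t)$.
\end{proposition}

\begin{proof}
By \eqref{eq:d} it suffices to show that $d\to0$ as $t\to T$. Otherwise Lemma~\ref{lem:reg} with $t_0=0$ bounds every $\|\nabla^mF\|$ up to time $T$. By (M), $F_t$ converges smoothly to a spacelike immersion as $t\to T$. Short time existence then extends the solution, contradicting maximality.
\end{proof}

\section{Convergence of subsequences after rescaling}

Put $r=r(t)=\sqrt{2n(T-t)}$, which is comparable to $d$.

\begin{proposition}\label{prop:sub}
Every sequence $t_j\to T$ has a subsequence for which there are affine isometries $L_j$ and diffeomorphisms $\phi_j:S^n\to\Sigma$ such that $r(t_j)^{-1}L_j\circ F_{t_j}\circ\phi_j$ converges smoothly to the inclusion of the unit sphere of $\R^{n+1,0}$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: A limit flow exists.

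Let $r_j=r(t_j)$, and consider the solutions
\[
F_j(\cdot,s)=r_j^{-1}L_jF(\phi_j(\cdot),T+r_j^2s),\qquad-1\le s<0 .
\]
The time $t_j$ corresponds to $s_*=-1/(2n)$. Choose $L_j$ so that at $s=-1$ some point lies at the origin and the standard splitting is adapted there. By Proposition~\ref{prop:lte} and Lemma~\ref{lem:reg}, each $\|\nabla^mF_j\|$, $m\ge0$, is bounded on compact subintervals of $(-1,0)$, uniformly in $j$. On these intervals $|h(v,v)|\ge2\delta^2/d$ is also bounded below for unit $v$. By \eqref{eq:gauss}, the Gauss maps at time $s_*$ and their inverses have uniform bounds on all derivatives. Take $\phi_j$ to be these inverses.

By (M) and the Arzel\`a--Ascoli theorem, a subsequence of $F_j$ converges smoothly on compact sets to a spacelike-convex solution $F_\infty$ on $S^n\times(-1,0)$. The largest constant $\delta_-(t)$ with $\Upsilon\ge\delta_-(t)H$ on $F_t$ is nondecreasing and at most $1/n$. It therefore has a limit $\delta_*>0$. This constant is invariant under scaling and isometries, and is continuous in $F$. So on $F_\infty$ it equals $\delta_*$ at every time. We now work on $F_\infty$.

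\medskip\noindent\textbf{Step 2}: The limit has $\nabla H\equiv0$.

We claim that over every $(x,s_0)$ there is a point of $\widehat\Sigma$ where $\Upsilon-\delta_*H\in\partial\C$. If not, then $\Upsilon\ge(\delta_*+w_0^2)H$ at time $s_0$, for some smooth $w_0\ge0$ which is positive at $x$. Let $w$ solve the heat equation on $[s_0,s_1]$, where $s_0<s_1<0$, with initial value $w_0$. Choose $\ell$ so that $\pm\nabla_eH\le\ell H$ on this interval for all unit $e$, and put
\[
u=\delta_*+e^{-2\ell^2(s-s_0)}w^2 .
\]
By \eqref{eq:prod},
\begin{align*}
e^{2\ell^2(s-s_0)}J(uH)&=-2(\ell^2w^2+|\nabla w|^2)H-4w\nabla_{\nabla w}H\\
&\le-2(\ell w-|\nabla w|)^2H\le0 .
\end{align*}
Corollary~\ref{cor:comp} gives $\Upsilon\ge uH$ at time $s_1$. But $w>0$ everywhere at that time, which contradicts the optimality of $\delta_*$.

Lemma~\ref{lem:touch} with $U=\delta_*H$ now applies over every point. It shows that $\nabla H\equiv0$, and that $\Upsilon=\delta_*H$ somewhere on $\widehat\Sigma$ at each time.

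\medskip\noindent\textbf{Step 3}: The limit is a round sphere.

Fix a time. Since $\nabla H=0$, the form $A=\ip hH$ is a Codazzi tensor with constant trace $|H|^2$. In an eigenbasis, with eigenvalues $a_i$ and sectional curvatures $K_{ij}$, such a tensor satisfies the identity (see \cite[Chapter 16]{Be})
\[
\tfrac12\Delta|A|^2=|\nabla A|^2+\sum_{i<j}K_{ij}(a_i-a_j)^2 .
\]
For $i\ne j$ we have $h_{ij}\perp H$, so $K_{ij}=\ip{h_{ii}}{h_{jj}}-|h_{ij}|^2>0$ (no summation) by (C1) and (C2). Integration gives $A=\frac1n|H|^2g$. For $n=1$ this equation is trivially true.

By the Weingarten formula, $z=F_\infty+nH/|H|^2$ is constant, and so is $|F_\infty-z|^2$. Expanding $|F_\infty(y)-z|^2=|F_\infty(x)-z|^2$ gives $\ip\Upsilon H=|H|^2/n$. Thus $\ip{\Upsilon-\delta_*H}H$ is constant, and by Step 2 it is zero. Since $\Upsilon-\delta_*H\in\C$, it follows that $\Upsilon\equiv\delta_*H$ and $\delta_*=1/n$. So every chord from $x$ lies in the spacelike subspace $T_x\Sigma\oplus\R H(x)$. The embedding $F_\infty(\cdot,s)$ is therefore onto a round sphere in a spacelike affine $(n+1)$-plane.

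Its radius $\sigma$ satisfies $\partial_sg=-2n\sigma^{-2}g$, so $(\sigma^2)'=-2n$. By Proposition~\ref{prop:lte}, $\sigma\to0$ as $s\to0$. Hence $\sigma(s_*)=1$. Composing with one fixed isometry and one fixed diffeomorphism completes the proof.
\end{proof}

\section{Convergence of the rescaled flow}\label{sec:full}

It remains to show that no isometries or diffeomorphisms are needed. Let $\tilde g=r^{-2}g$, and use the time $\tau$ of Theorem~\ref{thm:main}, so that $d\tau=r^{-2}dt$ and $r=r(0)e^{-n\tau}$. Proposition~\ref{prop:sub} shows that, up to diffeomorphisms, $\tilde g$ converges smoothly to the metric of the unit sphere. It also shows that
\[
\partial_\tau\tilde g=2n\tilde g-2\ip Hh\longrightarrow0
\]
in each $C^m$. In this section all norms and integrals on $\Sigma$ are taken with respect to $\tilde g(\tau)$.

\subsection{Caloric functions}
A function $f$ is \emph{caloric} if $\partial_tf=\Delta f$, or equivalently $\partial_\tau f=\tilde\Delta f$. Since the geometry of $\tilde g$ is uniformly bounded, the interior estimates for the heat equation give
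\begin{equation}\label{eq:smooth}
\|f(\tau)\|_{C^m}\le C_m\sup_{\tau-1\le\tau'\le\tau}\|f(\tau')\|_{L^2}.
\end{equation}
The eigenvalues of $S^n$ are $0$, then $n$ with multiplicity $n+1$, and then $2n+2$. Put $\lambda=2n+1$. For large $\tau$, the operator $-\tilde\Delta$ has exactly $n+2$ eigenvalues below $\lambda$, and none within $\frac12$ of $\lambda$. Define
\[
I=\int f^2,\qquad E=\int|\tilde\nabla f|^2,\qquad Q_\tau(f)=E-\lambda I .
\]

\begin{lemma}\label{lem:freq}
There is $\tau_0$ with the following property. If $f$ is caloric and $Q_{\tau_1}(f)\ge0$ for some $\tau_1\ge\tau_0$, then $Q_\tau(f)\ge0$ for $\tau_0\le\tau\le\tau_1$.
\end{lemma}

\begin{proof}
With $\varepsilon=C(n)\sup|\partial_\tau\tilde g|$, which tends to zero, we have
\begin{equation}\label{eq:IE}
|I'+2E|\le\varepsilon I,\qquad\Big|E'+2\int(\tilde\Delta f)^2\Big|\le\varepsilon E .
\end{equation}
Completing the square gives
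\[
Q'\le-2\int(\tilde\Delta f+\lambda f)^2-2\lambda Q+\varepsilon(Q+2\lambda I).
\]
By the spectral gap, the integral is at least $I/4$. So $Q'\le(\varepsilon-2\lambda)Q$ once $\tau$ is large, independently of $f$. Thus if $Q$ is negative at some time, it stays negative.
\end{proof}

Let $\mathcal V$ be the $(n+k+3)$-dimensional space of polynomials
\[
q(z,t)=a\big(|z|^2-r(t)^2\big)+\ip z\xi+c,\qquad a,c\in\R,\quad\xi\in\R^{n+1,k}.
\]
This space is invariant under translations of $z$. Since $(\partial_t-\Delta)|F|^2=-2n$, each function $f_q=q(F,t)$ is caloric.

\begin{proposition}\label{prop:fast}
There is a $(k+1)$-dimensional subspace $W\subset\mathcal V$ such that every $q\in W$ satisfies $Q_\tau(f_q)\ge0$ for all $\tau\ge\tau_0$, and
\begin{equation}\label{eq:decay}
\|f_q\|_{C^m}=O(r^2e^{-\tau/2})\qquad\text{for all }m .
\end{equation}
\end{proposition}

\begin{proof}
For each integer $j>\tau_0$, require that $f_q$ be orthogonal at time $\tau=j$ to the first $n+2$ eigenfunctions. These $n+2$ linear conditions hold on some $(k+1)$-dimensional subspace $W_j$. For $q\in W_j$ we have $Q_j(f_q)\ge0$, and hence $Q_\tau(f_q)\ge0$ on $[\tau_0,j]$. Let $W$ be a subsequential limit of the $W_j$ in the Grassmannian of $\mathcal V$. For $q\in W$ we have $Q_\tau(f_q)\ge0$ for all $\tau\ge\tau_0$. Then \eqref{eq:IE} gives $I'\le(\varepsilon-2\lambda)I$, so $I^{1/2}=O(e^{-(2n+1/2)\tau})$. Now apply \eqref{eq:smooth}.
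\end{proof}

\subsection{The limiting point and subspace}

\begin{proposition}\label{prop:W}
After a translation, there is a splitting in which $\|F\|\le Cr$ and $W$ is spanned by $\ip z{\nu_1},\dots,\ip z{\nu_k}$ and $|z|^2-r^2$.
\end{proposition}

\begin{proof}
Let $W_0\subset W$ be the subspace where $a=0$, so $\dim W_0\ge k$. We claim that $\xi$ is timelike for every nonzero $q=\ip z\xi+c$ in $W_0$. Suppose not. In terms of the immersions $\hat F_j\to\mathrm{id}_{S^n}$ of Proposition~\ref{prop:sub}, the function $f_q(\cdot,t_j)$ is a positive multiple of $\ip{\hat F_j}{\xi_j}+c_j$, where $|\xi_j|^2\ge0$ and $\|\xi_j\|^2+c_j^2=1$. A limit of the $\xi_j$ is not timelike, so it is either zero or has a nonzero component in $\R^{n+1,0}$. A subsequence of these functions therefore converges smoothly to a nonzero sum of spherical harmonics of degrees $0$ and $1$. Such a sum has $Q<0$ because $n<\lambda$. This contradicts Proposition~\ref{prop:fast}.

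Thus $q\mapsto\xi$ maps $W_0$ injectively onto a negative definite subspace, which must have dimension exactly $k$. Let $P$ be its orthogonal complement, and use the splitting $P\oplus P^\perp$. By \eqref{eq:decay}, each $\ip F{\nu_\alpha}$ has oscillation $O(r^2)$. Hence $\diam^2\le d^2+O(r^4)=O(r^2)$. The nested convex hulls of $F_t(\Sigma)$ therefore shrink to a point $p$. Translate $p$ to the origin. Then $\|F\|\le Cr$.

For $q\in W$ we now have $f_q\to c$, so $c=0$ by \eqref{eq:decay}. It follows that $W$ is spanned by the $\ip z{\nu_\alpha}$ and one polynomial $|z|^2-r^2+\ip z\xi$ with $\xi\in P$. By \eqref{eq:decay} again, $\ip F\xi=O(r^2)$. Suppose $\xi\ne0$. At each time choose $x$ with $\xi\in\C_x$, and $x'$ as in Lemma~\ref{lem:geom}(i). Then (C1) gives $\ip{F(x')-F(x)}\xi\ge\delta^2d\,|\xi|$. This is impossible, since $d$ is comparable to $r$.
\end{proof}

\subsection{Exponential convergence}

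\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:nc}, inequality \eqref{eq:d} and Proposition~\ref{prop:W} give everything except the convergence of $\tilde F=F/r$, whose induced metric is $\tilde g$. The components of $F$ are caloric and $O(r)$, so $\tilde F$ is bounded in each $C^m$ by \eqref{eq:smooth}. By \eqref{eq:decay}, the functions
\[
\psi_0=|\tilde F|^2-1,\qquad\psi_\alpha=\ip{\tilde F}{\nu_\alpha}\quad(1\le\alpha\le k)
\]
are $O(e^{-\tau/2})$ in each $C^m$. The velocity $S=\partial_\tau\tilde F=\tilde\Delta\tilde F+n\tilde F$ satisfies
\[
\ip S{\partial_i\tilde F}=\tfrac n2\partial_i\psi_0,\qquad
\ip S{\tilde F}=\big(\tfrac12\tilde\Delta+n\big)\psi_0,\qquad
\ip S{\nu_\alpha}=(\tilde\Delta+n)\psi_\alpha .
\]
In a $\tilde g$-orthonormal frame, the $n+1+k$ vectors $\partial_i\tilde F$, $\tilde F$, $\nu_\alpha$ have a Gram matrix which tends to $\mathrm{diag}(1,\dots,1,-1,\dots,-1)$. They and all their covariant derivatives are bounded. Hence $S=O(e^{-\tau/2})$ in each $C^m$, and the same is true of
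\[
\partial_\tau\tilde g_{ij}=\ip{\partial_iS}{\partial_j\tilde F}+\ip{\partial_i\tilde F}{\partial_jS}.
\]
By (M), these estimates also hold in the $C^m$ norms of a fixed metric. Integrating in $\tau$, we see that $\tilde F$ converges exponentially in $C^\infty(\Sigma)$ to a spacelike immersion $\tilde F_\infty$.

Since $\psi_0$ and the $\psi_\alpha$ tend to zero, $\tilde F_\infty$ takes values in the unit sphere of $P$, and so is a Riemannian covering of it. The volume of $\tilde g$ tends to that of the unit sphere, so this covering has one sheet.
\end{proof}

\end{document}
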